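# A short proof of the classification of subcubic graphs without eigenvalues in (−1, 1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Jiang classified the connected non-cubic graphs of maximum degree at most 3 that have no adjacency eigenvalue in $(-1,1)$. We give a short, self-contained proof. It rests on the equality case of $\|Af\|\ge\|f\|$ for vectors $f$ supported on at most four vertices. It uses no line graphs, root systems or computer calculations.

## 1. Introduction

Graphs are finite and simple, and *subcubic* means of maximum degree at most 3. Call a graph *gapped* if its adjacency matrix has no eigenvalue in $(-1,1)$. The following graphs occur in the classification.

**Layered graphs.** Given disjoint sets $V_i$ indexed by consecutive integers, the *layer rule* joins $V_i$ to $V_{i+1}$ completely when $i$ is even, and by a perfect matching when $i$ is odd. Let $n\ge0$.

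- $\mathsf{HJ}_n$ is given by the layer rule on $V_0,\dots,V_{2n+3}$, where the two end layers have one vertex each and all other layers have two.
- $\mathsf{HJ}'_n$ is the subgraph of $\mathsf{HJ}_n$ on $V_0,\dots,V_{2n+1}$, with an edge added inside $V_{2n+1}$.
- $\mathsf{HJ}_1^+$ is $\mathsf{HJ}_1$ with an edge added between $V_0$ and $V_5$.

In particular, $\mathsf{HJ}_0=C_6$ and $\mathsf{HJ}'_0=K_3$.

**The graphs $T_1,T_2,T_3$.** To form $T_k$, take the graph $S_k$ below and a primed copy of it. Add the edge $zz'$ for every vertex $z$ of $S_k$ other than $a,d,e$.

```
    u              u       s          u       s
    |              |       |          |       |
    a - b          a - b - d          a - b - d
    |              |       |          |       |
    c              c       t          c - e - t
                                          |
                                          r
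    S_1               S_2                S_3
```

The graphs $C_6,T_1,T_2,T_3$ have 6, 8, 14 and 18 vertices. They are the four sporadic graphs of girth 6 drawn in [5].

**Theorem** (Huang and Jiang [5, Theorem 1.1]). *The connected subcubic graphs that are gapped and not cubic are exactly $\mathsf{HJ}_n$ and $\mathsf{HJ}'_n$ for $n\ge1$, and the seven graphs*
$$K_2,\quad K_3,\quad \mathsf{HJ}_1^+,\quad C_6,\quad T_1,\quad T_2,\quad T_3.$$

### Previous work

Guo and Mohar [3] and Kollár and Sarnak [7] constructed infinite families of gapped cubic graphs. Guo and Royle [4] classified all gapped cubic graphs and asked about the subcubic case, which the theorem above settles.

The only earlier proof of the theorem that I know is the one in [5]. Most of it concerns bipartite graphs of girth at least 6. It extends the Cameron–Goethals–Seidel–Shult theorem [1] to rooted graphs (see [2] for a related extension), and so represents the distance-two graphs as generalized line graphs. It then analyses their triangle-edge decompositions in seven lemmas with many nested cases, using Whitney's theorem and Beineke's forbidden subgraphs.

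### What is new

We replace that whole part of the proof by Section 4. There we show that every path of length four whose midpoint has degree 2 closes to a hexagon. A single linear identity then determines how the graph continues beyond the hexagon. The uniform description of $T_1,T_2,T_3$ also gives a direct check that they are gapped. No result is quoted beyond the spectral theorem.

Several ideas come from earlier work. The use of $A^2-I\succeq0$ is from [4], where it is credited to McKay. Maximal ladders of 4-cycles and the reduction to bipartite doubles are used in both [4] and [5]. Lemmas 2 and 3 are vector forms of small forbidden configurations in those papers, and Sections 3 and 5 streamline the corresponding arguments of [5].

## 2. Test vectors

Write $A$ for the adjacency matrix and $N(v)$ for the neighbourhood of $v$. We identify each vertex with its standard basis vector, so that **$Av$ is the sum of the neighbours of $v$**. A graph is gapped if and only if $A^2-I$ is positive semidefinite.

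**Lemma 1.** *In a gapped graph, if $\|Af\|\le\|f\|$, then $\|Af\|=\|f\|$ and $A^2f=f$.*

*Proof.* We have $0\le f^{\mathsf T}(A^2-I)f=\|Af\|^2-\|f\|^2\le0$. A positive semidefinite form vanishes only on the kernel of its matrix. ∎

If a gapped graph has a vertex $v$ of degree at most 1, then Lemma 1 gives $A^2v=v$, so the component of $v$ is $K_2$.

**Until the end of Section 4, $H$ is a connected, bipartite, gapped, subcubic graph of minimum degree exactly 2.**

**Lemma 2.** *Let $a,a'$ be opposite vertices of a 4-cycle. Then they have distinct third neighbours $b,b'$, and $N(b)\setminus\{a\}=N(b')\setminus\{a'\}$.*

*Proof.* Let $f=a-a'$. Then $Af=b-b'$, where a term is omitted if that neighbour does not exist. So $\|Af\|^2\le2=\|f\|^2$. By Lemma 1, both terms are present, they are distinct, and $Ab-Ab'=a-a'$. ∎

**Lemma 3.** *Let $a\,p\,u\,q\,c$ be a path with $\deg u=2$, and suppose that $a$ and $c$ have no common neighbour. Then $\deg a=3$, and every vertex at distance 2 from $a$ is adjacent to $p$ or $q$.*

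*Proof.* Let $f=a+c-2u$. The vector $Af$ is $-1$ at $p$ and $q$, is $1$ at the other neighbours of $a$ and $c$, and is zero elsewhere. So $\|Af\|^2=\deg a+\deg c\le6=\|f\|^2$. Lemma 1 gives $\deg a=3$ and
$$A^2a+A^2c=a+c-2u+2Ap+2Aq.$$
The left side is positive at every vertex at distance 2 from $a$. The right side vanishes outside $N(p)\cup N(q)$. ∎

## 3. Bipartite graphs with a 4-cycle

**Proposition 4.** *If $H$ has a 4-cycle, then $H$ is $\mathsf{HJ}_1^+$ or $\mathsf{HJ}_n$ for some $n\ge1$.*

*Proof.* A *ladder* is a subgraph given by the layer rule on disjoint pairs $V_2,\dots,V_{2n+1}$, with $n\ge1$. A 4-cycle is a ladder, so we may choose a ladder $L$ with $n$ maximal. Apply Lemma 2 to $V_2=\{a,a'\}$, and put
$$V_1=\{b,b'\},\qquad V_0=N(b)\setminus\{a\}=N(b')\setminus\{a'\}.$$
Define $V_{2n+2}$ and $V_{2n+3}$ in the same way at the other end.

Suppose that $b\in L$. The edge $ab$ is not in $L$, so degrees and bipartiteness force $b\in V_{2n+1}$. Hence $V_0=V_{2n}$. By Lemma 2 the two vertices of $V_{2n}$ have only two common neighbours, so $V_1=V_{2n+1}$. Then $L$ together with $ab$ and $a'b'$ is cubic, and so equals $H$, a contradiction.

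By symmetry, $V_1$ and $V_{2n+2}$ both avoid $L$. They lie in different colour classes, so each of their four vertices has exactly one neighbour in $L$. Thus $V_0$ and $V_{2n+3}$ also avoid $L$. They are nonempty, so the maximality of $n$ gives $V_0=\{v\}$ and $V_{2n+3}=\{w\}$.

The vertices $v,w$ have different colours. Each has at least two neighbours outside $L$, whereas each vertex of $V_1\cup V_{2n+2}$ has only one. So all the layers are disjoint. They form a copy of $\mathsf{HJ}_n$ in which only $v$ and $w$ can meet further edges of $H$.

If there is no further edge, then $H=\mathsf{HJ}_n$. Otherwise, say $v$ has a third neighbour $c$, which either equals $w$ or lies outside the copy. Take a path $z\,p\,u\,v\,c$ with $z\in V_3$, $p\in V_2$ and $u\in V_1$.

Every vertex sharing a neighbour with $z$ lies in $V_1\cup V_3\cup V_5$. So if $c\notin V_5$, then $z$ and $c$ have no common neighbour. But then a vertex of $V_5$ is at distance 2 from $z$ and is adjacent to neither $p$ nor $v$, contrary to Lemma 3. Therefore $c\in V_5$. This forces $c=w$ and $n=1$, so $H=\mathsf{HJ}_1^+$. ∎

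## 4. Bipartite graphs without 4-cycles

In this section $H$ has no 4-cycle, so two distinct vertices have at most one common neighbour.

**Lemma 5 (hexagon lemma).** *Let $a\,p\,u\,q\,c$ be a path with $\deg u=2$.*

*(i) The vertices $a$ and $c$ have a common neighbour $x$, and $x\ne p,q$.*

*(ii) If $x$ has a third neighbour $y$, then $a,c,y$ have degree 3. Writing $N(a)=\{p,x,g\}$, $N(c)=\{q,x,h\}$ and $N(y)=\{x,s,t\}$, we have*
$$(As-y)+(At-y)=Ag+Ah-Ap-Aq+2u. \tag{1}$$

*Proof.* (i) Suppose that $a$ and $c$ have no common neighbour. By Lemma 3, $a$ has two neighbours other than $p$. Choose a further neighbour of each, say $z_1,z_2\ne a$. As there is no 4-cycle, $z_1$ and $z_2$ are distinct and not adjacent to $p$. In particular neither is $u$, and by assumption neither is $c$. By Lemma 3, $q$ has the four neighbours $u,c,z_1,z_2$, which is impossible. So $x$ exists, and $x\ne p,q$ because there is no 4-cycle.

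(ii) As there is no 4-cycle, $y$ is adjacent to neither $p$ nor $q$. So $y\ne u$, and the vector
$$f=a+c-2u-y$$
has $\|f\|^2=7$. Omitting any of $g,h,s,t$ that does not exist, we have
$$Af=x+g+h-p-q-s-t.$$
The positive terms are distinct, because $x$ is the only common neighbour of $a$ and $c$. The negative terms are distinct, because $p,q\notin N(y)$. Hence $\|Af\|^2\le7$. By Lemma 1, all seven terms are present and $A^2f=f$. Substituting $Ax=a+c+y$ into this equation gives (1). ∎

**Lemma 6.** *Every vertex of degree 2 has a neighbour of degree 2.*

*Proof.* Suppose instead that $N(u)=\{p,q\}$, $N(p)=\{u,a,b\}$ and $N(q)=\{u,c,d\}$. Four applications of Lemma 5(i) give a cycle
$$a\,x_1\,c\,x_2\,b\,x_3\,d\,x_4 .$$
Its vertices are distinct and it has no chord, since $H$ is bipartite and has no 4-cycle.

If every $x_i$ had degree 2, then $A(x_1-x_2+x_3-x_4)=0$, and 0 would be an eigenvalue. So by symmetry we may assume that $x_1$ has a third neighbour $y$. With $N(y)=\{x_1,s,t\}$, identity (1) reads
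$$(As-y)+(At-y)=(Ax_2-b-c)+(Ax_4-a-d).$$
Each bracket on the left is a sum of at least one vertex, and each bracket on the right is a sum of at most one. Hence $x_2,x_4$ have third neighbours $y_2,y_4$. After interchanging $s$ and $t$ if necessary,
$$N(s)=\{y,y_2\},\qquad N(t)=\{y,y_4\}.$$
The vertices $y,y_2,y_4$ lie off the 8-cycle, and they are distinct because $s$ and $t$ have only one common neighbour. So $N(t)$ is disjoint from $N(x_2)=\{b,c,y_2\}$. This contradicts Lemma 5(i) for the path $t\,y\,s\,y_2\,x_2$. ∎

**Proposition 7.** *If $H$ has no 4-cycle, then $H$ is $C_6$, $T_1$, $T_2$ or $T_3$.*

*Proof.* The labels in this proof match the picture in Section 1.

By Lemma 6 there is a path $a\,u\,u'\,a'$ with $\deg u=\deg u'=2$. For each neighbour $b\ne u$ of $a$, Lemma 5(i) applied to $b\,a\,u\,u'\,a'$ shows that $b$ has exactly one neighbour in $N(a')$. The same holds with $a$ and $a'$ interchanged. So the edges between $N(a)$ and $N(a')$ form a perfect matching, and in particular $\deg a=\deg a'$.

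If this degree is 2, we obtain a hexagon $a\,u\,u'\,a'\,b'\,b$. The same argument, with the edges $au$ and $u'a'$ in place of $uu'$, gives $\deg b=\deg b'=2$. So $H=C_6$.

Otherwise write $N(a)=\{u,b,c\}$ and $N(a')=\{u',b',c'\}$, where $bb'$ and $cc'$ are edges. These eight vertices form a copy $\Theta$ of $T_1$. If $H\ne\Theta$, we may assume by symmetry that $b$ has a third neighbour $d$.

Apply Lemma 5(ii) to the path $a\,u\,u'\,a'\,b'$, with $x=b$ and $y=d$. It shows that $\deg d=3$ and that $b'$ has a third neighbour $d'$. Symmetrically, $\deg d'=3$. In the same way, either $c,c'$ have third neighbours $e,e'$, both of degree 3, or neither has a third neighbour. In the latter case put $e=e'=0$.

Write $N(d)=\{b,s,t\}$ and $N(d')=\{b',s',t'\}$. For our path, the right side of (1) is
$$
\begin{aligned}
Ac+Ad'-Au-Aa'+2u'
&=(a+c'+e)+(b'+s'+t')-(a+u')-(u'+b'+c')+2u'\\
&=s'+t'+e.
\end{aligned}
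$$
Together with the symmetric identity, this gives
$$
\begin{aligned}
(As-d)+(At-d)&=s'+t'+e,\\
(As'-d')+(At'-d')&=s+t+e'.
\end{aligned}\tag{2}
$$
As there is no 4-cycle, $d$ is not adjacent to $d'$, and neither $s$ nor $t$ is adjacent to both $s'$ and $t'$. By (2), we may therefore choose the labels so that $ss'$ and $tt'$ are edges.

*Case 1: $e=e'=0$.* By (2), the vertices $s,t,s',t'$ have degree 2. Every named vertex now has exactly the neighbours that it has in $T_2$.

*Case 2: $e,e'\ne0$.* By (2), we may assume that $N(s)=\{d,s'\}$ and $N(t)=\{d,t',e\}$. Lemma 6 applied to $s$ gives $\deg s'=2$, so (2) gives $N(t')=\{d',t,e'\}$. Write $N(e)=\{c,t,r\}$ and $N(e')=\{c',t',r'\}$. With the roles of $b$ and $c$ interchanged, the first identity in (2) reads
$$(At-e)+(Ar-e)=t'+r'+d.$$
Hence $N(r)=\{e,r'\}$, and symmetrically $N(r')=\{e',r\}$. Every named vertex now has exactly the neighbours that it has in $T_3$.

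It remains to check that, in each case, the named vertices are distinct. Since $\Theta$ has diameter 3 and $H$ has girth at least 6, the subgraph $\Theta$ is induced, and no vertex outside it has two neighbours in it. So $d,d',e,e'$, where defined, are distinct and lie outside $\Theta$. For the same reason $s,t,r,s',t',r'$ lie outside $\Theta$. By the lists above, these last vertices have no neighbour in $\Theta$, so they differ from $d,d',e,e'$. We have $s\ne t$ and $t\ne r$ by definition, and $r\ne s$ because $e$ is adjacent to $r$ but not to $s$. The same holds for $s',t',r'$, which lie in the other colour class.

Since $H$ is connected, it is $T_2$ in Case 1 and $T_3$ in Case 2. ∎

## 5. Non-bipartite graphs

The *bipartite double* $\widetilde G$ of a graph $G$ has vertex set $V(G)\times\{0,1\}$, with $(x,0)$ adjacent to $(y,1)$ whenever $xy\in E(G)$. Its eigenvalues are those of $G$ together with their negatives. So $\widetilde G$ is gapped if and only if $G$ is.

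The involution $\tau(x,i)=(x,1-i)$ is an automorphism of $\widetilde G$. It exchanges the colour classes, sends no vertex to a neighbour, and has quotient $G$ (compare [6]). In particular, $\tau$ fixes no edge, so every $\tau$-invariant set of edges has even size.

Let $G$ be connected, subcubic and gapped, and neither cubic nor bipartite. Then $\widetilde G$ is connected and has minimum degree 2, so Proposition 4 or 7 applies to it. The graphs $\mathsf{HJ}_1^+$, $T_1$ and $T_2$ have 13, 9 and 17 edges, and $T_3$ has exactly three edges with both ends of degree 2. These numbers are odd, so $\widetilde G=\mathsf{HJ}_n$ for some $n\ge0$.

If $n=0$, then $G=K_3$. If $n\ge1$, the vertices in the two end layers are the only ones with no neighbour of degree 3. So $\tau$ exchanges them. Since $\tau$ preserves distances, it exchanges $V_i$ and $V_{2n+3-i}$ for every $i$.

No vertex is adjacent to its image, so the middle layers $V_{n+1}$ and $V_{n+2}$ are not completely joined. Thus $n=2m$ is even. Writing $V_{2m+1}=\{x,y\}$, the matching between the middle layers must consist of $x\,\tau(y)$ and $y\,\tau(x)$. The quotient therefore consists of the layers $V_0,\dots,V_{2m+1}$ with the extra edge $xy$. That is, $G=\mathsf{HJ}'_m$.

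This proves that every connected, gapped, non-cubic subcubic graph is on the list.

## 6. The listed graphs are gapped

All the listed graphs are connected, subcubic and not cubic. The graph $K_2$ has eigenvalues $\pm1$.

**The layered graphs.** In $\mathsf{HJ}_n$, with $n\ge0$, the $(x,y)$ entry of $A^2-I$ equals $\deg x-1$ if $x,y$ lie in the same layer, equals 1 if their layers are two apart, and is 0 otherwise. Writing $\sigma_i$ for the sum of the entries of $f$ on $V_i$, we get
$$f^{\mathsf T}(A^2-I)f=\sum_{i=0}^{2n+1}(\sigma_i+\sigma_{i+2})^2\ge0.$$
The extra edge of $\mathsf{HJ}_1^+$ adds $\sigma_0^2+\sigma_5^2+2\sigma_0\sigma_4+2\sigma_1\sigma_5$ to the form for $n=1$. The result is
$$(\sigma_0+\sigma_2+\sigma_4)^2+(\sigma_1+\sigma_3+\sigma_5)^2+\sigma_0^2+\sigma_2^2+\sigma_3^2+\sigma_5^2\ge0.$$
So $\mathsf{HJ}_n$ and $\mathsf{HJ}_1^+$ are gapped. So is $\mathsf{HJ}'_n$, whose bipartite double is $\mathsf{HJ}_{2n}$. The case $n=0$ covers $C_6$ and $K_3$.

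**The graphs $T_k$.** Let $B$ be the biadjacency matrix of $S_k$, with rows indexed by its $k$ vertices of degree 3. Any two of these have exactly one common neighbour. Hence $BB^{\mathsf T}=2I+J\succeq2I$, where $J$ is the all-ones matrix.

Split the vectors on $T_k$ into those that are even and those that are odd under exchanging the two copies of $S_k$. On these two subspaces, $A$ acts as
$$\begin{pmatrix}0&B\\B^{\mathsf T}&\varepsilon I\end{pmatrix},\qquad \varepsilon=\pm1.$$
Let $(\xi,\eta)$ be an eigenvector of this matrix with eigenvalue $\lambda$. If $\xi=0$, then $\lambda=\varepsilon$. Otherwise $BB^{\mathsf T}\xi=\lambda(\lambda-\varepsilon)\xi$, so $\lambda(\lambda-\varepsilon)\ge2$, which is impossible when $|\lambda|<1$. Hence $T_k$ is gapped, and the theorem is proved. ∎
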